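\documentclass[prl,onecolumn,nofootinbib,showkeys]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Current noise at a blockage suppressed by a local reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the totally asymmetric Zero Range process on a ring of size $L$ with one slow site, whose rate grows above an activation threshold. For all bounded nondecreasing bulk rates we prove that the limiting current has two non--analyticity points in the blockage parameter, and that its variance per unit time jumps at both. Between them the variance takes the Poisson value. Outside, it is of order $L^{-1/2}$ whenever the flux has nonzero curvature, and for constant bulk rates we find its exact amplitude. The proof of the exponent uses no integrability and covers the homogeneous ring as well.
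\end{abstract}

\keywords{Zero Range models; condensation; blockage; current fluctuations; KPZ scaling.}

\maketitle

In a driven system, one slow site can fix the amount of mass that flows through the whole lattice. Whether it also fixes the regularity of that flow is a harder question. The mean current is a property of the stationary measure. Its variance depends on correlations at all times, and is usually unknown even when that measure is explicit.

For the totally asymmetric Zero Range process (ZRP) on a ring, the mean is well understood. A site with a small enough rate $q$, the \emph{blockage}, collects a condensate and lowers the current \cite{EH}. Occupation dependent defects were studied in \cite{AEM}, and hydrodynamic limits with slow sites in \cite{Landim,SX}. Our starting point is the work of Cirillo, Colangeli and Muntean \cite{CCM}, in which the slow site speeds up once it holds a fraction $\alpha$ of the particles. They treated unit bulk rates and a linear reaction, by an asymptotic evaluation of the partition function and by simulations. They found that the current equals $q$ on an interval $[q_\alpha,q_\rho]$ and is constant on either side of it, and that the condensed fraction saturates at $\alpha$.

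Less is known about the variance $\Delta$ of the integrated current per unit time. Kardar--Parisi--Zhang (KPZ) scaling predicts that it is of order $L^{-1/2}$ on a homogeneous ring of size $L$ \cite{KMH}. Exact solutions confirm this for exclusion processes \cite{DEM,DM} and for the $q$--boson ZRP \cite{TP}; see \cite{DGK} for the KPZ equation. Exact variances are also known for exclusion processes with an integrable defect particle \cite{DE,LEM}, and the recent periodic scaling limits of \cite{BLL,ACS} again concern exclusion processes. Current fluctuations of a homogeneous condensing ZRP were discussed in \cite{GBM}. On the infinite line, Bal\'azs, Komj\'athy and Sepp\"al\"ainen \cite{BKS} proved KPZ exponents for concave rates whose slope decays geometrically; see \cite{growth} for recent bounds on lattice growth models. We know of no earlier proof of the $L^{-1/2}$ law for a ZRP with general monotone rates, with or without a defect.

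In this paper we prove the phase diagram of \cite{CCM} for all bounded nondecreasing bulk rates and all unbounded nondecreasing reactions, and we extend it from the mean of the current to its variance. We show that $\Delta\to q$ for $q_\alpha<q<q_\rho$, while the $L^{-1/2}$ law holds on both sides of this interval. The lower bound needs only that the flux has nonzero curvature. For the model of \cite{CCM} we also obtain the exact amplitude. In the pedestrian reading proposed there, the reaction limits the size of the jam and also removes the randomness that the bottleneck imposes on the outflow.

The proofs rest on the monotonicity of the function that turns the current into a martingale, which reduces most of the problem to static estimates. Several tools are standard: the martingale representation, the basic coupling (see \cite{BKS}), Stein's equation \cite{Stein}, the cycle lemma \cite{DvM}, and the coupling of non--intersecting paths by a heat--bath dynamics (as in \cite{CH}). Lower bounds by a change of the initial law appear in \cite{BKS}. Our trial function \eqref{trial} is a zero temperature analogue of the formulas with independent stationary profiles used in \cite{DGK}.

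To define the model, let $\Lambda=\{0,\dots,L\}$ be a torus with \emph{defect site} $0$ and \emph{bulk} $\Sigma=\{1,\dots,L\}$. Let $\Omega_N$ be the set of configurations $n\in\mathbb{N}^\Lambda$ with $N$ particles. A particle jumps from $x$ to $x+1$ at rate $u_x=u_x(n_x)$. All rates are nondecreasing and vanish only at zero. The bulk sites share a bounded rate function $u$, independent of $L$, and we fix the unit of time so that $u(k)\to1$. In the \emph{threshold model}
\begin{equation}
\label{thr}
u_0(k)=q\quad(1\le k\le T),\qquad u_0(T+i)=q\,r(i)\quad(i\ge0),
\end{equation}
where $0<q\le1$ and $r$ is a fixed unbounded nondecreasing function with $r(0)=1$. We let $L\to\infty$ with $N=\rho L+O(1)$ and $T=\alpha N+O(1)$, where $\rho>0$ and $0<\alpha<1$. The model of \cite{CCM} has $r(i)=i+1$ and \emph{unit rates}, that is, $u(k)=1$ for $k\ge1$.

The stationary measure is $\mu(n)=Z_{L,N}^{-1}\prod_x1/u_x(n_x)!$, where $u_x(k)!=u_x(1)\cdots u_x(k)$ \cite{EH}. Let $\mu'$ be the stationary measure with the same rates and $N-1$ particles. For a function $F$ on $\Omega_N$ and $\xi\in\Omega_{N-1}$, let $F^x(\xi)=F(\xi+\delta_x)$, where $\delta_x$ is one particle at $x$. The product form gives
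\begin{equation}
\label{palm}
\mu[u_xF]=J\,\mu'[F^x],\qquad J=Z_{L,N-1}/Z_{L,N}.
\end{equation}
The quantities we study are the \emph{current} $J=\mu[u_x]\le1$, the \emph{particle fraction} $\nu=\mu[n_0]/N$, and
\begin{displaymath}
\Delta=\lim_{t\to\infty}\mathrm{Var}(Y_t)/t ,
\end{displaymath}
where $Y_t$ counts the jumps across one bond up to time $t$ in the stationary process.

For $0<z<1$ let $P_z(k)\propto z^k/u(k)!$ be the one--site law with fugacity $z$. The \emph{flux} $j(b)$ is the value of $z$ for which $P_z$ has mean $b$. Then $P_z[u]=z$, and $P_z$ has variance $\chi=z/j'(b)$. The function $j$ is analytic and increases from $0$ to $1$ on $(0,\infty)$, so the zeros of $j''$ are isolated. There are none if $u$ is concave \cite{BKS}. For unit rates $j(b)=b/(1+b)$. We set
\begin{displaymath}
q_\rho=j(\rho),\qquad q_\alpha=j((1-\alpha)\rho).
\end{displaymath}

The two outer phases can be treated together. We call a defect rate $u_0$, not necessarily of the form \eqref{thr}, \emph{pinned at bulk density} $b>0$ if there are $\delta>0$ and integers $k^*=k^*(L)\ge0$ such that, for $z=j(b)$ and all large $L$,
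\begin{equation}
\label{pin}
|N-k^*-bL|\le1/\delta,\qquad
(u_0(k)-z)\,\mathrm{sgn}(k-k^*)\ge\delta\quad\text{if } |k-k^*|\ge1/\delta .
\end{equation}
The threshold model is pinned for $q>q_\rho$, with $b=\rho$ and $k^*=0$. It is also pinned for $q<q_\alpha$, with $b=(1-\alpha)\rho$ and $k^*=T$.

We shall prove the following statements for large $L$. Throughout, $c$ and $C$ denote positive constants independent of $L$.
\begin{itemize}
\item[(i)] In the threshold model with $q_\alpha<q<q_\rho$,
\begin{displaymath}
J=q+O(e^{-cL}),\qquad \nu\to1-j^{-1}(q)/\rho,\qquad \Delta=q+O(e^{-cL}).
\end{displaymath}
\item[(ii)] At $q=q_\alpha$ and at $q=q_\rho$, the limits of $J$ and $\nu$ are as in (i), and
$(1-2/\pi)^2q\le\liminf\Delta\le\limsup\Delta\le q$.
\item[(iii)] For every pinned defect, $J=j(b)+O(1/L)$, $\nu=1-b/\rho+O(1/L)$ and $\Delta\le CL^{-1/2}$. If $j''(b)\ne0$, then
\begin{equation}
\label{order}
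cL^{-1/2}\le\Delta\le CL^{-1/2}.
\end{equation}
\item[(iv)] For every pinned defect and unit bulk rates,
\begin{equation}
\label{ampl}
\Delta=\frac{\sqrt\pi}{2}\Big(\frac{b}{1+b}\Big)^{3/2}L^{-1/2}+O(L^{-3/4}).
\end{equation}
\end{itemize}

We begin with a representation of $\Delta$ that holds for every $L$. Describe the state by heights $h\in\mathbb{Z}^\Lambda$, with $n_x=h_{x-1}-h_x$ for $x\in\Sigma$ and $n_0=N-h_0+h_L$. A jump out of $x$ raises $h_x$ by one. Let $\nabla_xF$ be the resulting increment of $F$, so that the generator is $\cL=\sum_xu_x\nabla_x$. If the increments of $F$ depend only on $n$, put $\cE(F)=\sum_x\mu[u_x(\nabla_xF)^2]$. Then $\sqrt{\cE}$ is a seminorm. For a function $\phi$ of $n$, the identity $\mu[\cL\phi^2]=0$ gives
\begin{equation}
\label{dir}
\cE(\phi)=-2\mu[\phi\,\cL\phi].
\end{equation}

In the basic coupling each site $x$ carries Poisson points $(t,v)\in\mathbb{R}_+^2$, and in every copy of the process it emits a particle at time $t$ if $v\le u_x$. This preserves the order $h\le h'$, because $h\le h'$ and $h_x=h'_x$ imply $n_x\le n'_x$. Since $n(t)$ is a finite irreducible chain, the limit
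\begin{displaymath}
G(h)=\lim_{t\to\infty}\big(\mathbb{E}_h[h_0(t)]-Jt\big)
\end{displaymath}
exists and solves $\cL G=J$. It is \emph{admissible}, by which we mean that it is nondecreasing in $h$ and grows by one when all heights grow by one. The martingale $G(h(t))-G(h(0))-Jt$ has variance $t\,\cE(G)$ and differs from $Y_t-Jt$ by a term bounded in $t$. Hence $\Delta=\cE(G)$.

Fix $\xi\in\Omega_{N-1}$ and carry one extra particle once around the ring. Let $D_x(\xi)$ be the increment of $G$ in the step from $x$ to $x+1$. The full turn raises each height by one, so
\begin{equation}
\label{overlap}
D_x\ge0,\qquad\sum_xD_x=1,\qquad\Delta=J\sum_x\mu'[D_x^2],
\end{equation}
where the last equality follows from \eqref{palm}. Multiplying $\cL G=J$ by $n_0$ and using \eqref{palm}, we find $\mu'[\xi_0]+\mu'[D_0]=\mu[n_0]$. Also $\mu[u_0n_0]=J(\mu'[\xi_0]+1)$. Thus $\mathrm{Cov}_\mu(u_0,n_0)=J(1-\mu'[D_0])$, and \eqref{overlap} gives
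\begin{equation}
\label{sandwich}
J\big(1-\mathrm{Cov}_\mu(u_0,n_0)/J\big)^2\le\Delta\le J .
\end{equation}

This is enough to treat the range $q_\alpha\le q\le q_\rho$. Let $\mathsf{P}=P_z^{\otimes\Sigma}$ and $m=\sum_{x\in\Sigma}n_x$. Put $\omega(k)=z^k/u_0(k)!$, with $\omega(k)=0$ for $k<0$. For any $z\in(0,1)$,
\begin{equation}
\label{law}
\mu(n)=\frac{\omega(N-m)\,\mathsf{P}(n_1,\dots,n_L)}{\mathsf{P}[\omega(N-m)]} .
\end{equation}
Choose $z=q$ and $b=j^{-1}(q)$. Then $\omega=1$ on $[0,T]$, and beyond $T$ it decreases faster than exponentially. The function $(u_0(k)-q)\omega(k)=q(\omega(k-1)-\omega(k))$ equals $-q$ at $k=0$ and vanishes on $[1,T]$. For $k>T$ it is nonnegative, with sum $q$. Under $\mathsf{P}$, the variable $N-m$ has mean $(\rho-b)L+O(1)$ and variance $\chi L$.

If $q_\alpha<q<q_\rho$, then $0<\rho-b<\alpha\rho$. By Cram\'er's bound, the denominator in \eqref{law} tends to one, $n_0/L$ concentrates at $\rho-b$, and $\mu[|u_0-q|]=O(e^{-cL})$. So $J-q$ and $\mathrm{Cov}_\mu(u_0,n_0)$ are exponentially small, and \eqref{sandwich} proves (i).

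At $q=q_\rho$ the mean of $N-m$ is within $O(1)$ of the endpoint $0$, and at $q=q_\alpha$ it is within $O(1)$ of the endpoint $T$. The other endpoint contributes exponentially little. By the central limit theorem, the denominator tends to $1/2$, and the mean distance of $n_0$ from the near endpoint is asymptotic to $\sqrt{2\chi L/\pi}$. By the local limit theorem, $\mu(n_0=k)\sim\omega(k)\sqrt{2/(\pi\chi L)}$ at bounded distance from that endpoint, and $\mu(n_0=k)\le C\omega(k)/\sqrt L$ everywhere. In both cases, therefore, $J\to q$ and $\mu[(u_0-q)(n_0-\mu[n_0])]\to2q/\pi$. With \eqref{sandwich} this proves (ii).

From now on the defect is pinned, $z=j(b)$, and $j'$ and $j''$ are evaluated at $b$. We first collect some static estimates. By \eqref{pin}, $\omega$ attains its maximum within $O(1)$ of $k^*$, and $\omega(k)\le Ce^{-c|k-k^*|}\max\omega$. By the local limit theorem, the denominator in \eqref{law} is at least $c\max\omega/\sqrt L$. Under $\mathsf{P}$, a sum of $L/3$ or more occupation numbers takes any given value with probability at most $C/\sqrt L$. It follows that
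\begin{equation}
\label{tail}
\mu(n_0=k)\le Ce^{-c|k-k^*|},
\end{equation}
and that the marginal of $\mu$ on any $2L/3$ or fewer bulk sites has density at most $C$ with respect to $\mathsf{P}$. The bound \eqref{tail} gives the statement on $\nu$ in (iii).

Call $a:\mathbb{N}\to\mathbb{R}$ \emph{regular} if $|a(k)|\le C(1+k)$ and $P_z[a]=0$. Only finitely many such functions will occur. For an interval $B\subset\Sigma$ of length $\ell_B$, write
\begin{displaymath}
a_B=\sum_{x\in B}a(n_x),\qquad\|a\|_B=\max_{B'\subset B}|a_{B'}|,\qquad\|a\|=\|a\|_\Sigma,
\end{displaymath}
where $B'$ runs over intervals. Split $B$ into two halves and apply the Cauchy--Schwarz inequality, the bound on the marginals, and Doob's inequality under $\mathsf{P}$. For regular $a$ this gives
\begin{equation}
\label{gauss}
\mu\big[\exp(s\|a\|_B/\sqrt{\ell_B})\big]\le Ce^{Cs^2},\qquad0\le s\le c\sqrt{\ell_B}.
\end{equation}
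All these estimates also hold for $\mu'$.

The main static tool is an integration by parts formula. Put
\begin{displaymath}
X(k)=k-b,\qquad U=u-z,\qquad V=U-j'X .
\end{displaymath}
These functions are regular. Since $u(k)P_z(k)=zP_z(k-1)$, we have $P_z[XU]=z$, and so $P_z[XV]=0$. For any regular $W$ with $P_z[XW]=0$, define
\begin{displaymath}
\psi_W(k)=\frac{1}{zP_z(k)}\sum_{i>k}W(i)P_z(i).
\end{displaymath}
This solves Stein's equation $W(k)=u(k)\psi_W(k-1)-z\psi_W(k)$. It grows at most linearly, because $P_z(i)\le Ce^{-c(i-k)}P_z(k)$ for $i\ge k$. Exchanging sums gives
\begin{equation}
\label{psimom}
P_z[\psi_W]=P_z[XW]/z=0,\qquad P_z[X\psi_W]=P_z[X^2W]/(2z).
\end{equation}
In particular $\psi_W$ is regular.

Let the weights $e_x$ be either all equal to $1$ or equal to $e^{2\pi\mathrm{i}x/L}$, and write $(ea)_B=\sum_{x\in B}e_xa(n_x)$. For $x\ne y$ in $B$, \eqref{palm} gives
\begin{displaymath}
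\mu\big[F\{u_x\psi_W(n_x-1)-u_y\psi_W(n_x)\}\big]=J\mu'\big[\psi_W(\xi_x)(F^x-F^y)\big].
\end{displaymath}
For $x=y$ the left side is $\mu[F\kappa(n_x)]$, where $\kappa(k)=u(k)(\psi_W(k-1)-\psi_W(k))$. Multiply by $e_x$, sum over $x\in B$ and average over $y\in B$. The result is
\begin{equation}
\label{ibp}
\mu[F\,(eW)_B]=\frac{J}{\ell_B}\sum_{x,y\in B}\mu'\big[e_x\psi_W(\xi_x)(F^x-F^y)\big]
+\frac{1}{\ell_B}\mu\big[F\{U_B\,(e\psi_W)_B+(e\kappa)_B\}\big].
\end{equation}
Note that $\sum_{x\in\Sigma}|\kappa(n_x)|\le CL$ for every $n$. To bound the first term, let $\TV F=\sum_{x\in\Lambda}|F^{x+1}-F^x|$, which is a function of $\xi$, and let $\TV_BF$ be the same sum over the bonds inside $B$. Summation by parts gives, for each $y\in B$,
\begin{equation}
\label{abel}
\Big|\sum_{x\in B}e_x\psi_W(\xi_x)(F^x-F^y)\Big|\le C\|\psi_W\|_B\,\TV_BF .
\end{equation}

Taking $F=1$, $W=V$ and $B=\Sigma$ in \eqref{ibp}, we get $\mu[V_\Sigma]=O(1)$. Since $X_\Sigma=k^*-n_0+O(1)$, it follows that $L(J-z)=\mu[V_\Sigma+j'X_\Sigma]=O(1)$. This is the statement on $J$ in (iii).

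We can now prove the upper bound on $\Delta$. The increment of an admissible function from $h'$ to $h$ lies between $\min(h-h')$ and $\max(h-h')$. Hence the difference $\phi$ of two admissible functions depends only on $n$ and satisfies
\begin{equation}
\label{lip}
|\phi(n)-\phi(n')|\le\max(h-h')-\min(h-h'),\qquad\TV\phi\le2 .
\end{equation}
The second bound follows from the argument leading to \eqref{overlap}. The mean height $\bar h=L^{-1}\sum_{x\in\Sigma}h_x$ is admissible, and $\cE(\bar h)=J/L$. Let $g$ be $G-\bar h$ minus its $\mu$--mean, and let $A=\|X\|/\sqrt L$. By \eqref{lip}, $|g(n)-g(n')|\le\sqrt L(A(n)+A(n'))$. Also $\cL g=J-z-U_\Sigma/L$. Therefore
\begin{equation}
\label{g}
|\sqrt\Delta-\sqrt{\cE(g)}|\le L^{-1/2},\qquad|g|\le\sqrt L\,(A+C),\qquad
-L\,\cL g=V_\Sigma+O(1+|n_0-k^*|).
\end{equation}
Apply \eqref{ibp} with $F=g$, $W=V$ and $B=\Sigma$. By \eqref{abel}, \eqref{lip} and \eqref{gauss}, both terms are $O(\sqrt L)$. Then \eqref{dir}, \eqref{tail} and \eqref{g} give $\cE(g)\le CL^{-1/2}$, and so $\Delta\le CL^{-1/2}$.

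For the lower bound, assume $j''\ne0$ and let $\sigma$ be its sign. We shall show that a large density fluctuation gives $g$ a drift of definite sign, and that the fluctuation lasts long enough to make $g$ large. Stationarity then requires enough noise to balance the drift.

For a large integer $\theta$, let $\cF_\theta$ be the set of positive functions $f$ on $\Omega_N$ such that
\begin{equation}
\label{class}
\mu[f]=1,\qquad\mu[f^2]\le e^{\theta^2},\qquad\TV f\le\theta L^{-1/2}\min_xf^x\quad\text{on }\Omega_{N-1}.
\end{equation}
We always take $L$ large after fixing $\theta$. The constants $c$ and $C$, and those in $O(\cdot)$, do not depend on $\theta$ or $f$. The symbol $o(\cdot)$ refers to $L\to\infty$ at fixed $\theta$, uniformly in $f\in\cF_\theta$.

The dynamics preserves $\cF_\theta$. Indeed, by \eqref{palm} the adjoint process is the same ZRP with jumps to the left, so the law $f\mu$ evolves into $f_t\mu$ with $f_t(n)=\mathbb{E}^*_n[f(n(t))]$. The first two conditions in \eqref{class} persist by invariance and Jensen's inequality. For the third, run the adjoint process in the basic coupling from $\xi$ and from every $\xi+\delta_x$. The copies have the form $\xi(t)$ and $\xi(t)+\delta_{y_x(t)}$. The extra particles move by single steps, and those on the same site move together. Their positions, lifted to $\mathbb{Z}$, thus keep the order $y_0\le\dots\le y_L\le y_0+L+1$. Consequently
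\begin{displaymath}
\TV f_t(\xi)\le\mathbb{E}^*[\TV f(\xi(t))]\le\theta L^{-1/2}\,\mathbb{E}^*\big[\min_xf^x(\xi(t))\big]\le\theta L^{-1/2}\min_xf_t^x(\xi).
\end{displaymath}

For $f\in\cF_\theta$ write $\av{H}=\mu[fH]$ and $\av{H}'=J\mu'[f^1H]$. By \eqref{palm}, the second measure has mass at most one, and its density with respect to $\mu'$ has second moment at most $e^{\theta^2}$. Under both measures, the Cauchy--Schwarz inequality bounds every moment of $n_0-k^*$, and of $\|a\|/\sqrt L$ for regular $a$, by a constant depending on $\theta$ but not on $L$.

We also need the dependence on $\theta$. If $H\ge0$ and $\mu[e^{2\theta H}]\le e^{C\theta^2}$, then $\av{e^{\theta H}}\le e^{C\theta^2}$, and hence $\av{H^2}\le C\theta^2$. Divide $\Sigma$ into $\theta$ intervals $B$, called blocks, with $|\ell_B-L/\theta|\le1$. Then \eqref{gauss} yields
\begin{equation}
\label{mom}
\av{\|a\|^2}\le C\theta^2L,\qquad\av{\max_B\|a\|_B^2}\le C\theta L,
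\end{equation}
and the same holds for $\av{\cdot}'$.

We claim that, for $f\in\cF_\theta$, every block $B$ and every regular $W$ with $P_z[XW]=0$,
\begin{equation}
\label{three}
|\av{(eV)_\Sigma}|\le C\theta^2,\qquad\av{|n_0-k^*|}\le C,\qquad\av{W_B^2}\le C\ell_B .
\end{equation}
The first bound follows from \eqref{ibp} on $\Sigma$ with $F=f$, together with \eqref{abel}, \eqref{class} and \eqref{mom}.

For the second bound, \eqref{palm} gives, uniformly in $y\in\Sigma$,
\begin{displaymath}
\av{u_0(n_0-1-k^*)}-\av{u_y(n_0-k^*)}=J\mu'[(\xi_0-k^*)(f^0-f^y)]=o(1),
\end{displaymath}
where the rates $u_0$ and $u_y$ multiply the brackets that follow them. Averaging over $y$ gives $\av{(u_0-z)(n_0-k^*)}=\av{u_0}+o(1)$. Moreover $\av{u_0}=J\mu'[f^0]\le2$. By \eqref{pin}, $\delta|k-k^*|\le(u_0(k)-z)(k-k^*)+C(1+u_0(k))$ for all $k$, and the bound follows.

For the third bound, use \eqref{ibp} with $e_x=1$ and $F=fW_B$. For $x\in B$,
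\begin{displaymath}
F^x=f^x\,W_B(\xi)+f^x\,\{W(\xi_x+1)-W(\xi_x)\}.
\end{displaymath}
By \eqref{abel}, the first summand contributes at most $C\theta L^{-1/2}\av{\|\psi_W\|\,\|W\|}'=o(L)$. Since $f^x\le2f^1$, the second contributes at most $C\av{\sum_{x\in B}(1+\xi_x)^2}'$. By the bound on the marginals, this sum differs from its $\mathsf{P}$--mean by $O(\sqrt L)$ in $L^2(\mu')$. The contribution is therefore at most $C\ell_B+o(L)$. The last term of \eqref{ibp} is $o(L)$ by the moment bounds. This proves \eqref{three}.

We next estimate the drift of $g$. The mean of $V$ under $P_{j(s)}$ is $j(s)-z-j'\,(s-b)$. Differentiating twice in the logarithm of the fugacity at $s=b$ gives $P_z[X^2V]=j''\chi^2$. So, by \eqref{psimom},
\begin{displaymath}
\psi_V=\frac{j''}{2j'}X+W,\qquad\text{with $W$ regular and }P_z[XW]=0 .
\end{displaymath}
Since $U=j'X+V$, Young's inequality gives
\begin{displaymath}
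\sigma\,U_B\,(\psi_V)_B\ge\tfrac14|j''|X_B^2-C(V_B^2+W_B^2).
\end{displaymath}
Apply \eqref{ibp} to $V$ in each block, with $e_x=1$ and $F=f$, and add the results. Because $\sum_B\TV_Bf\le\TV f$, the first terms add up to at most $C\theta L^{-1/2}\av{\max_B\|\psi_V\|_B}'\le C\theta^{3/2}$ in absolute value. The terms with $\kappa$ add up to $O(\theta)$, and by \eqref{three} so do those with $V_B^2+W_B^2$. Thus
\begin{displaymath}
\sigma\av{V_\Sigma}\ge c\sum_B\av{X_B^2}/\ell_B-C\theta^{3/2}.
\end{displaymath}
On the other hand $\|X\|\le\sum_B|X_B|+2\max_B\|X\|_B$, so that $A^2\le2\sum_BX_B^2/\ell_B+8\max_B\|X\|_B^2/L$. Using \eqref{mom}, \eqref{g} and \eqref{three}, we arrive at
\begin{equation}
\label{drift}
-\sigma L\,\av{\cL g}\ge c\,\av{A^2}-C\theta^{3/2},\qquad f\in\cF_\theta .
\end{equation}
The error is of smaller order than $\theta^2$, and this is what the rest of the argument uses.

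To construct a fluctuation that lasts, let $e_x=e^{2\pi\mathrm{i}x/L}$ and
\begin{displaymath}
\Phi=L^{-1/2}\{(eX)_\Sigma+e_1(n_0-k^*)\}.
\end{displaymath}
Then $|\Phi|\le C(A+1)$. A jump out of the defect leaves $\Phi$ unchanged. Since $e_{L+1}=e_1$ and $\sum_{x\in\Sigma}e_x=0$, we obtain the first of the relations
\begin{equation}
\label{mode}
\cL\Phi=(e_1-1)L^{-1/2}(eU)_\Sigma,\qquad\av{(eU)_\Sigma}=j'\sqrt L\,\av{\Phi}+O(\theta^2).
\end{equation}
The second follows from \eqref{three}.

Take $f\propto\exp(\eta\theta\,\mathrm{Re}\,\Phi)$, with $\eta>0$ a small constant. For $x\in\Sigma$, the function $f^x$ depends on $x$ only through the factor $\exp(\eta\theta L^{-1/2}\cos(2\pi x/L))$, and $f^0=f^1$. By \eqref{gauss} and Jensen's inequality, $\mu[f^2]\le C\exp(C\eta^2\theta^2+C\eta\theta)$. Hence $f\in\cF_\theta$ for large $\theta$. By \eqref{palm}, $\av{u_x}$ is proportional to the same factor, and its average over $\Sigma$ is $z+o(1)$. It follows that $\av{(eU)_\Sigma}=\frac12z\eta\theta\sqrt L+o(\sqrt L)$, and \eqref{mode} gives $|\av{\Phi}|\ge c\theta$.

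Let $\varphi(t)=\mu[f_t\Phi]$. Since $f_t\in\cF_\theta$, \eqref{mode} gives
\begin{displaymath}
|\dot\varphi-j'(e_1-1)\varphi|\le C\theta^2L^{-3/2}.
\end{displaymath}
The real part of $e_1-1$ is $O(L^{-2})$. So $|\varphi(t)|\ge c\theta$ up to the time $t_1=c_1L^{3/2}/\theta$, for a small constant $c_1>0$. During this time $\mu[f_tA^2]\ge c\theta^2$, provided $\theta$ is large. By \eqref{drift}, $-\sigma\mu[f_tg]$ then grows at rate at least $c\theta^2/L$. Hence there is a constant $\gamma>0$, independent of $\theta$, such that $\mu[f_t|g|]\ge2\gamma\theta\sqrt L$ at $t=0$ or at $t=t_1$.

By \eqref{g} and \eqref{mom}, $\mu[f_tg^2]\le C\theta^2L$. The Paley--Zygmund inequality shows that, at the time just found, the event $\{|g|\ge\gamma\theta\sqrt L\}$ has probability at least $c$ under $f_t\mu$. Since $\mu[f_t^2]\le e^{\theta^2}$, we conclude that, for large $\theta$,
\begin{equation}
\label{fat}
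\mu\big(|g|\ge\gamma\theta\sqrt L\big)\ge e^{-2\theta^2}.
\end{equation}

Finally, consider the probability density $\beta(g)$ with respect to $\mu$, where
\begin{displaymath}
\beta(s)=\mathcal{N}^{-1}\exp\Big(6\theta^2\min\Big\{1,\frac{|s|}{\gamma\theta\sqrt L}\Big\}\Big).
\end{displaymath}
By \eqref{fat}, $\mathcal{N}\ge e^{4\theta^2}$. Thus $\beta\le e^{2\theta^2}$ everywhere, and $\beta(s)\le e^{-\theta^2}$ for $|s|\le\gamma\theta\sqrt L/2$. The latter bound and \eqref{g} give $\mu[\beta(g)A^2]\ge c\theta^2$. By \eqref{lip}, $\TV\log\beta(g)\le12\theta/(\gamma\sqrt L)$. So $\beta(g)\in\cF_{M\theta}$ for an integer $M$ independent of $\theta$, and \eqref{drift} gives
\begin{displaymath}
L\,|\mu[\beta(g)\cL g]|\ge c\theta^2-C\theta^{3/2}\ge1
\end{displaymath}
once $\theta$ is fixed large enough. Let $\mathcal{B}$ be a primitive of $\beta$. From $\mu[\cL\mathcal{B}(g)]=0$ and Taylor's formula,
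\begin{displaymath}
|\mu[\beta(g)\cL g]|\le\tfrac12\|\beta'\|_\infty\,\cE(g)\le3\theta\gamma^{-1}e^{2\theta^2}L^{-1/2}\,\cE(g).
\end{displaymath}
The last two displays bound $\sqrt L\,\cE(g)$ from below by a positive constant. With \eqref{g}, this completes the proof of (iii).

We turn to the amplitude (iv), and assume unit bulk rates. Let $w$ be an independent height function with $w_L=0$, whose configuration $n'$ has law $\mu$, and write $\mu_w$ for the average over it. We compare $G$ with the admissible function
\begin{equation}
\label{trial}
\tilde G(h)=\mu_w\big[\min_{x\in\Lambda}S_x\big],\qquad S_x=h_x-w_x .
\end{equation}
Let $I_x$ be the indicator that $x$ is the only minimizer of $S$. Raising $h_x$, or lowering $w_x$, increases $\min S$ by $I_x$. If $I_x=1$, then $n_x>n'_x$ when $x\ge1$, and $n'_{x+1}>n_{x+1}$ when $x<L$. The corresponding bulk rates therefore equal one, and
\begin{equation}
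\label{dual}
\cL\tilde G=\mu_w\Big[u_0(n_0)I_0+\sum_{x=1}^{L}I_x\Big],\qquad
J=\mu_w\Big[\sum_{x=0}^{L-1}I_x+u_0(n'_0)I_L\Big].
\end{equation}
To see the second identity, fix $h$ and let $w$ follow the stationary adjoint dynamics, in which a jump from $x+1$ to $x$ lowers $w_x$. The quantity $w_L+\min S$ depends only on $n'$, so its mean is constant, while $w_L$ decreases at mean rate $J$. Subtracting the two identities,
\begin{equation}
\label{R}
R:=\cL\tilde G-J=\mu_w\big[(u_0(n_0)-1)I_0-(u_0(n'_0)-1)I_L\big].
\end{equation}
The function $\phi=G-\tilde G$ satisfies \eqref{lip} and $\cL\phi=-R$. Hence $\mu[R]=0$ and $\cE(\phi)=2\mu[\phi R]$.

Condition on $n_0=k$ and $n'_0=k'$. The two bulk configurations are then independent and uniform, and $S_L-S_0=k-k'$. Let $I$ be the indicator that $S$ has no minimizer in $\{1,\dots,L-1\}$. Then $I_0=I\mathbf{1}_{k>k'}$ and $I_L=I\mathbf{1}_{k<k'}$. Let $\phi_{k,k'}$ be the mean of $\phi(n)$ given $k$, $k'$ and $I=1$. We claim that, whenever the terms are defined,
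\begin{equation}
\label{two}
\mathrm{Prob}(I=1\,|\,k,k')\le\frac{1+|k-k'|}{L},\qquad
|\phi_{k,k'}-\phi_{k^*,k^*}|\le C(|k-k^*|+|k'-k^*|).
\end{equation}

The first bound is the cycle lemma. The law of the increments of $S$ is invariant under cyclic shifts. If $k>k'$, extend $S$ by $S_{x+L}=S_x+k-k'$. The shift starting at $x$ has $I=1$ exactly when $S_y>S_x$ for all $y>x$. If $x_1<\dots<x_p<x_1+L$ are such points, then $S_{x_1}<\dots<S_{x_p}<S_{x_1}+k-k'$, so $p\le k-k'$. The case $k<k'$ follows by reflection. For $k=k'$ at most one shift has $I=1$.

For the second bound, shift $h$ so that $\min(S_0,S_L)=0$. The boundary values are then
\begin{displaymath}
w_L=0,\qquad w_0=N-k',\qquad h_L=(k-k')_+,\qquad h_0=h_L+N-k .
\end{displaymath}
Given $I=1$, the pair $(h,w)$ is uniform among the nonincreasing integer sequences with these boundary values and with $h_x\ge w_x+1$ for $0<x<L$. By \eqref{lip}, it suffices to show that two such laws, whose boundary values differ by at most an integer $d$, can be coupled so that all coordinates differ by at most $d$.

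Use the heat--bath dynamics, which resamples one interior coordinate uniformly in its allowed interval. It is irreducible, because raising $h_1,h_2,\dots$ and then $w_1,w_2,\dots$ leads from any state to the maximal one, whose interior values are $h_x=h_0$ and $w_x=\min(w_0,h_0-1)$. Start the two copies from their maximal states, which are within distance $d$. Update the same coordinate in both, using the same uniform quantile. The endpoints of the two allowed intervals differ by at most $d$, and hence so do the new values. Letting time tend to infinity gives the coupling, and proves \eqref{two}.

Since $\mu[R]=0$, we may subtract the constant $\phi_{k^*,k^*}$ from $\phi$ in $\mu[\phi R]$. Then \eqref{R} and \eqref{two} give
\begin{equation}
\label{close}
\cE(G-\tilde G)\le\frac CL\,(\mu\otimes\mu)\Big[\big(1+u_0(n_0)+u_0(n'_0)\big)\big(1+|n_0-k^*|+|n'_0-k^*|\big)^2\Big]\le\frac CL .
\end{equation}
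In the last step we used \eqref{palm}, and \eqref{tail} for both $\mu$ and $\mu'$.

It remains to evaluate $\cE(\tilde G)$. Freeze $n_0=k$ and let particles jump from $L$ directly to $1$, which raises $h_L$ and $h_0$ together. This is a homogeneous ring with $L$ sites and $m=N-k$ particles, and its stationary measure is $\mu(\cdot\,|\,n_0=k)$. Denote its generator, quadratic form, current and variance by $\cL^\circ$, $\cE^\circ_k$, $J^\circ$ and $\Delta^\circ_m$.

On a homogeneous ring with unit rates the remainder \eqref{R} vanishes, because $I_0=1$ forces $n_0>0$ and $I_L=1$ forces $n'_0>0$. Applied to the ring of $L$ sites, this shows that $G^\circ=\mu_w[\min S\,|\,n'_0=k]$ solves $\cL^\circ G^\circ=J^\circ$. Hence $\cE^\circ_k(G^\circ)=\Delta^\circ_m$. The heat--bath coupling, used for the single path $w$, gives
\begin{displaymath}
|G^\circ-\tilde G|\le\mu_w[|n'_0-k|]\le C(1+|k-k^*|).
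\end{displaymath}
Raising $h_0$ and $h_L$ together increases $\min S$ by $I$. So the second identity in \eqref{dual} gives
\begin{displaymath}
|\cL^\circ\tilde G-J|\le\mu_w[(2+u_0(n'_0))I].
\end{displaymath}
By \eqref{two}, the right side has mean at most $C(1+|k-k^*|)/L$ on the ring. Since $\cL^\circ\tilde G$ has mean $J^\circ$, a bound of the same form holds for the mean of $|\cL^\circ(G^\circ-\tilde G)|$. Then \eqref{dir}, applied on the ring, yields
\begin{equation}
\label{close2}
\cE^\circ_k(G^\circ-\tilde G)\le C(1+|k-k^*|)^2/L .
\end{equation}

The quantities $\cE(\tilde G)$ and $\sum_k\mu(n_0=k)\cE^\circ_k(\tilde G)$ have the same terms for $0<x<L$. Their remaining terms add up to at most $(\mu\otimes\mu)[(2+u_0(n_0))I]\le C/L$. Combining this with \eqref{close}, \eqref{close2} and the triangle inequality, we find
\begin{equation}
\label{compare}
\Big|\sqrt\Delta-\sqrt{\mu[\Delta^\circ_{N-n_0}]}\Big|\le CL^{-1/2}.
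\end{equation}
The current through a bond of the homogeneous ring is the displacement of a tagged particle in the totally asymmetric exclusion process with $L$ particles and $m$ holes. For $m\ge1$, Derrida, Evans and Mukamel \cite{DEM} showed that its variance per unit time is
\begin{displaymath}
\Delta^\circ_m=\frac{(2L+2m-3)!}{(2L-1)!\,(2m-1)!}\Big[\frac{(L-1)!\,m!}{(L+m-1)!}\Big]^2 .
\end{displaymath}
By Stirling's formula this equals $\frac{\sqrt\pi}{2}(m/(L+m))^{3/2}L^{-1/2}(1+O(1/L))$, uniformly for $m/L$ in compact subsets of $(0,\infty)$. In all cases $\Delta^\circ_m\le1$. Now \eqref{tail} and \eqref{compare} give \eqref{ampl}, and (iv) is proved.

We can now answer the opening question. For the model of \cite{CCM},
\begin{displaymath}
J\to\min\{\max\{q,q_\alpha\},q_\rho\},\qquad
\Delta\sim
\begin{cases}
\frac{\sqrt\pi}{2}\,q_\rho^{3/2}L^{-1/2}&\text{if } q>q_\rho,\\[2pt]
q&\text{if } q_\alpha<q<q_\rho,\\[2pt]
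\frac{\sqrt\pi}{2}\,q_\alpha^{3/2}L^{-1/2}&\text{if } q<q_\alpha .
\end{cases}
\end{displaymath}
Each kink of the limiting current is thus a jump of the limiting ratio $\Delta/J$ between $0$ and $1$. Below $q_\alpha$ the condensate is still present, yet to leading order the noise is that of a ring without a defect at density $(1-\alpha)\rho$, whatever the value of $q$ and the shape of the reaction. The jumps persist for all the bulk rates considered here. We have not determined the amplitude for general $u$, the order of $\Delta$ at the isolated densities where $j''=0$, or its exact limit at the two critical points.

Two further cases satisfy \eqref{pin} with $b=\rho$ and $k^*=0$. The first is the homogeneous ring, $u_0=u$. There \eqref{order} proves the KPZ exponent of the current variance for every bounded nondecreasing rate with $j''(\rho)\ne0$, with no concavity assumption. The second is the threshold model with $T$ independent of $L$, for which the absence of condensation was observed in \cite{CCM}. By (iii), its current tends to $q_\rho$ for every $q>0$. By (iv), for unit bulk rates the blockage does not affect the leading term of the variance either.

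\end{document}
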